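\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{main}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\otil}{\widetilde{O}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\bnd}{bnd}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\polylog}{polylog}

\title{Streaming Expander Decomposition:\\ Polynomial Time Decoding and Tight Bounds for Many Levels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We study the memory needed to compute an $(\epsilon,\phi)$-expander decomposition of an $n$-vertex graph in one pass over a dynamic stream. Chen, Kapralov, Makarov and Mazzali [ICALP'24] achieved $\epsilon=O(\phi\log n)$ with a sketch of $\otil(n)$ bits and exponential time decoding. Their polynomial time variant loses a factor $n^{o(1)}$ in both space and quality. They also showed that decomposing the inter-cluster edges a second time takes $\Omega(n/\epsilon)$ bits, and asked for the true cost of $\ell$ such levels.

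We remove the $n^{o(1)}$ losses. A sketch of $\otil(n)$ bits can be decoded in polynomial time with $\epsilon=O(\phi\log n\log\log n)$, which matches the best known offline algorithm. This follows from a reduction that turns an offline decomposition algorithm into a streaming one at a constant loss in quality.

We then show that $\otil(n(16/\epsilon)^{\ell-1})$ bits suffice for $\ell$ levels, and that for fixed $\ell$ even insertion-only algorithms need $\Omega(n/\epsilon^{\ell-1})$ bits. For near-optimal decompositions with $n^{-1/(2\ell-3)}\ll\phi\ll1/\polylog n$, the space complexity of $\ell\ge2$ levels is therefore $\widetilde\Theta(n/\phi^{\ell-1})$.
\end{abstract}

\tableofcontents

\section{Introduction}

An $(\epsilon,\phi)$-expander decomposition, or $(\epsilon,\phi)$-ED, splits the vertices of a graph into clusters that induce $\phi$-expanders, while cutting at most an $\epsilon$ fraction of the edges. Many algorithms handle the clusters directly and then repeat on the edges that were cut. The spectral sparsifiers of Spielman and Teng~\cite{ST11} are a standard example. The resulting sequence of partitions is called a removal-based ED sequence, or RED.

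The quality of a decomposition is measured by its \emph{overhead} $\epsilon/\phi$. Overhead $O(\log n)$ is always achievable~\cite{KVV04,SW19} and cannot be improved in general~\cite{AALG18}. In near-linear time one can reach $O(\log^3n)$ on weighted graphs~\cite{LNPS23}. In polynomial time, Bansal, Jambulapati and Saranurak~\cite{BJS26} recently obtained $\log^{1+o(1)}n$, and Anand~\cite{Ana26} improved this to $O(\log n\log\log n)$.

\subsection{Previous work}

Filtser, Kapralov and Makarov~\cite{FKM23} gave the first dynamic stream algorithm, with overhead $O(\log n)$ and space $\otil(n/\phi^2)$. Chen, Kapralov, Makarov and Mazzali~\cite{CKMM24} reduced the space to $\otil(n)$. Both algorithms take exponential time to decode. The polynomial time algorithm of~\cite{CKMM24} has a parameter $b$, overhead $(\log n)^{O(\log n/\log(1/b))}$, and space $n/b^3$ times a factor of the same form. One can make both losses $n^{o(1)}$, but no choice of $b$ makes both polylogarithmic. Streaming decompositions have since been applied to all-pairs minimum cuts~\cite{KK26}.

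For sequences, it is proved in~\cite{CKMM24} that two levels of an $(\epsilon,\phi)$-RED need $\Omega(n/\epsilon)$ bits when $C\max\{\epsilon^2,1/n\}\le\phi\le\epsilon$. That paper asks whether the bound can be raised, how it grows with the number of levels, and whether any algorithm meets it. We know of no earlier one-pass algorithm for two or more levels that improves on storing the graph.

\subsection{Our contribution}

Our decoders call an offline algorithm as a black box. Table~\ref{tab} lists three choices. The upper bounds below hold for each row, with the decoding time and memory given in that row.

\begin{table}[h]
\centering
\begin{tabular}{llll}
Overhead $\Gamma$ & Decoding time & Decoding memory & Offline algorithm\\\hline
$O(\log n)$ & $2^{O(n)}$ & $\otil(\text{sketch size})$ & exhaustive search\\
$O(\log n\log\log n)$ & $\poly(n)$ & $\poly(n)$ & \cite{Ana26}\\
$O(\log^3n)$ & $\poly(n)$ & $\otil(\text{sketch size})$ & \cite{LNPS23}
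\end{tabular}
\caption{Three instantiations. The decoder runs after the stream has ended.}\label{tab}
\end{table}

\subsubsection*{Upper bounds}

\begin{main}[ED algorithm]\label{th:ed}
For a graph $G$ given in a dynamic stream, there is a linear sketch of $\otil(n)$ bits from which, for any $\phi\in(0,1)$, one computes a $(320\,\Gamma\phi,\phi)$-ED of $G$ with high probability. The decomposition is $\Omega(1/\Gamma)$-boundary-linked.
\end{main}

The first row recovers the main theorem of~\cite{CKMM24}. The second makes its decoding polynomial at the price of a factor $\log\log n$ in quality. The third gives polynomial time and polylogarithmic overhead with $\otil(n)$ memory throughout, decoding included.

\begin{main}[RED algorithm]\label{th:red}
Let $1\le\ell\le n$ and $\epsilon\in(0,1)$. For a graph $G$ given in a dynamic stream, there is a linear sketch of $\otil\big(n(16/\epsilon)^{\ell-1}\big)$ bits from which, for any $0<\phi\le\epsilon/(1600\,\Gamma)$, one computes an $\ell$-level $(\epsilon,\phi)$-RED of $G$ with high probability.
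\end{main}

\subsubsection*{Lower bound}

\begin{main}[RED lower bound]\label{th:lb}
For every $\ell\ge2$ there is a constant $C_\ell$ with the following property. Let $0<\phi\le\epsilon<1$ satisfy
\[
\phi^{\ell-1}\ \ge\ C_\ell\cdot\max\Big\{\epsilon^\ell,\ \frac1{n\,\epsilon^{\ell-2}}\Big\}.
\]
Then every one-pass algorithm that computes an $\ell$-level $(\epsilon,\phi)$-RED with probability at least $2/3$ uses $\Omega_\ell(n/\epsilon^{\ell-1})$ bits, even on insertion-only streams of simple graphs.
\end{main}

For $\ell=2$ this is the bound of~\cite{CKMM24}, and Theorem~\ref{th:red} shows that it is tight up to polylogarithmic factors. More generally, fix $\ell\ge2$ and let $\epsilon/\phi$ be polylogarithmic and at least $1600\,\Gamma$. Then the two theorems match whenever $C_\ell\, n^{-1/(2\ell-3)}\le\phi\le1/\polylog n$. Each level after the first multiplies the space by about $1/\phi$, which answers the three questions above in this range.

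The hypothesis $\phi\ge C\epsilon^2$ in the two-level bound turns out to be a real threshold, up to a logarithmic factor.

\begin{main}[Two levels with slack]\label{th:slack}
If $\phi\le2^{-20}\epsilon^2/\Gamma$, then a $2$-level $(\epsilon,\phi)$-RED can be computed with high probability from a linear sketch of $\otil(n)$ bits.
\end{main}

We do not determine the complexity of $\ell\ge3$ levels outside the range of Theorem~\ref{th:lb}. We also leave open whether the decoder in the second row of Table~\ref{tab} can work in near-linear memory.

\subsection{Basic notation}

\paragraph{Graph streaming.} The stream inserts and deletes edges on a known set $V$ of $n$ vertices and defines a simple graph $G=(V,E)$. Logarithms are to base two, and $\otil$ hides powers of $\log n$. High probability means $1-n^{-c}$ for any desired constant $c$. Numerical parameters have $O(\log n)$ bits.

\paragraph{Cuts, volumes, expanders.} For $S\subseteq U\subseteq V$, let $\partial_US$ be the number of edges between $S$ and $U\setminus S$, and let $\bnd_U(S)$ be the number between $S$ and $V\setminus U$. Their sum $\partial S$ is the \emph{global} cut of $S$, and $\partial_US$ is its \emph{local} cut. A superscript $H$ denotes the same quantities in a weighted graph $H$. The volume $\vol(S)$ is the sum of the degrees in $S$. For a pair $e=\{u,v\}$, the size of a minimum $uv$-cut in a graph $J$ is $\lambda_e(J)$.

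A graph is a $\phi$-expander if it is connected and every cut has size at least $\phi$ times the smaller of its two volumes. A single vertex is a $\phi$-expander.

\paragraph{Expander decomposition.} A partition $\mathcal U$ of $V$ is an $(\epsilon,\phi)$-ED of $G$ if $\frac12\sum_{U\in\mathcal U}\partial U\le\epsilon|E|$ and every $G[U]$ is a $\phi$-expander. It is \emph{$b$-boundary-linked}~\cite{GRST21} if each $G[U]$ stays a $\phi$-expander when $b/\phi$ self-loops are added at $u\in U$ for every edge from $u$ to $V\setminus U$.

Given partitions $\mathcal U_1,\dots,\mathcal U_\ell$, put $E_1=E$, let $E_{i+1}$ be the edges of $E_i$ that join different clusters of $\mathcal U_i$, and put $G_i=(V,E_i)$. The sequence is an $\ell$-level $(\epsilon,\phi)$-RED if each $\mathcal U_i$ is an $(\epsilon,\phi)$-ED of $G_i$.

\section{Technical overview}

\subsection{One level at the offline overhead}

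A sparsifier preserves all global cuts. As shown in~\cite{CKMM24}, it also preserves the local cuts of a cluster, up to a small multiple of the global cut, provided the cluster was fixed before the sparsifier was sampled. Clusters found by decomposing a sparsifier do not satisfy this proviso. The algorithm of~\cite{CKMM24} therefore alternates fresh sparsifiers with approximate sparse cut computations, and the approximation factor compounds over the rounds.

\paragraph{Our contribution: decompose first, then repair by minimum cuts.} We run the offline algorithm on a sparsifier $H$ and use only the global cut guarantee. If a cluster $U$ is expanding in $H$ for a vertex measure $\mu$, then each small $S\subseteq U$ satisfies $\partial S\gtrsim\mu(S)+\bnd^H_U(S)$ in the true graph. We then trim $U$ to a core $A$ in which $2\partial_AS\gtrsim\partial S-\nu(S)$, where $\nu$ is slightly smaller than $\mu+\bnd^H_U$. The two inequalities together say that $A$ is a boundary-linked expander.

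Trimming by a minimum cut is due to Saranurak and Wang~\cite{SW19}. The inequality we need is a one-sided relative of the fair cuts of~\cite{LNPS23}, which are also computed by reducing an error geometrically. What we add is that it can be enforced for \emph{every} subset of the core by $O(\log n)$ minimum cuts in fresh sparsifiers. These cuts are computed exactly, so there is no approximation factor to compound.

\subsection{Sequences of decompositions}

The graph $G_i$ is unknown during the stream, and it may be far less connected than $G$. A sparsifier of $G$ can then miss the edges that matter.

\paragraph{Our contribution: spending the edge budget on random singletons.} At level $i$ we make each vertex of a random set $Z_i$ a singleton cluster. The sets are nested and $Z_i$ has density about $(\epsilon/16)^i$, so this is affordable. Every $G_i$ then contains all edges that touch $Z_{\ell-1}$, which bounds its connectivities from below.

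To sample edges at the corresponding rates, we sketch many random induced subgraphs of $G$. This device comes from work on vertex connectivity by Guha, McGregor and Tench~\cite{GMT15} and by Assadi and Shah~\cite{AS23}. It applies here because the subgraph induced by $X\cup\{u,v\}$ consists, apart from the edge $uv$, of edges that touch $X$.

\subsection{Each level costs a factor $1/\epsilon$}

We follow the two-party outline of~\cite{CKMM24}. Alice holds a random graph of degree about $\epsilon^{1-\ell}$, and Bob selects a small set $F$ of her edges by attaching edges of his own. Few vertices still have edges at level $\ell$, so if $F$ survives that long, the output locates its endpoints.

\paragraph{Our contribution: protecting the protecting edges.} To keep $F$ alive at level $\ell-1$, Bob needs about $|F|/\phi$ edges at each end of $F$. Those edges must themselves survive level $\ell-2$, and so on. We arrange them along a binomial tree. Each bundle of edges is then a cut of the whole graph, and this cut stays sparse whichever other edges the algorithm keeps alive.

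\section{Preliminaries}

\paragraph{Offline routines.} A \emph{measure} assigns nonnegative weights to vertices and is extended additively to sets. It is \emph{admissible} if its values lie between $1/\poly(n)$ and $\poly(n)$.

\begin{definition}[$\Gamma$-routine]
Let $\Gamma\ge1$ be an integer. A $\Gamma$-routine receives a graph $H$ on $W\subseteq V$, with integer weights at most $\poly(n)$, and an admissible measure $\mu$ on $W$. With high probability it returns a partition $\mathcal P$ of $W$ such that the edges between parts weigh at most $\Gamma\mu(W)$ and
\[
\partial^H_US\ge\min\{\mu(S),\mu(U\setminus S)\}\qquad\text{for all }S\subseteq U\in\mathcal P.
\]
\end{definition}

Appendix~\ref{app} derives such a routine for each row of Table~\ref{tab}.

\paragraph{Sparsifier access.} The next notion is from~\cite{CKMM24}. Cuts without a superscript are taken in $J$.

\begin{definition}[Cluster sparsifier]
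Let $\mathcal A$ be a family of disjoint subsets of $V$. A weighted subgraph $H$ of $J$ is a $\delta$-cluster sparsifier for $\mathcal A$ in $J$ if
\begin{align}
|\partial^HS-\partial S|&\le\delta\,\partial S&&\text{for all }S\subseteq V,\label{eq:glob}\\
|\partial^H_AS-\partial_AS|&\le\delta\,\partial S&&\text{for all }S\subseteq A\in\mathcal A.\label{eq:loc}
\end{align}
A \emph{$\delta$-query to $J$} names a family $\mathcal A$ and receives such an $H$, with integer weights at most $n$.
\end{definition}

\section{Sparsification for subgraphs chosen after the stream}\label{sec:spars}

This section implements queries to a large class of subgraphs of $G$. Fix $p\in[1/n,1]$, let $L=\lceil C\log n\rceil$ for a large constant $C$, and put $\theta=p/L$. A set is \emph{$p$-random} if it contains each vertex independently with probability $p$. For $X\subseteq V$, let $G_X$ be the graph on $V$ formed by the edges of $G$ with an endpoint in $X$.

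For each pair $e$, fix a median $\lambda_e^*$ of $\lambda_e(G_X)$, where $X$ is $\theta$-random. Thus each of the events $\lambda_e(G_X)\le\lambda_e^*$ and $\lambda_e(G_X)\ge\lambda_e^*$ has probability at least $1/2$. A spanning subgraph $J$ of $G$ is \emph{$p$-thick} if $\lambda_e(J)\ge\lambda_e^*$ for every edge $e$ of $J$. In particular, $G$ is $p$-thick.

\begin{lemma}[Thick subgraphs]\label{lem:thick}
Let $Z$ be $p$-random. With probability at least $1-n^22^{-L}$, every $J$ with $G_Z\subseteq J\subseteq G$ is $p$-thick.
\end{lemma}
\begin{proof}
Since $L\theta=p$, we can couple $Z$ so that it contains $L$ independent $\theta$-random sets. Connectivity is monotone, so $\Pr[\lambda_e(G_Z)<\lambda_e^*]\le2^{-L}$. Take a union bound over the pairs.
\end{proof}

\begin{lemma}[Sparsification lemma]\label{lem:spars}
Let $1/\poly(n)\le\delta<1$ and $Q\le\poly(n)$. There is a linear sketch of $G$ of $\otil(Qn/(p\delta^2))$ bits that, with high probability, correctly answers $Q$ $\delta$-queries to $p$-thick subgraphs. A query specifies its subgraph by a membership test for edges of $G$. Both the subgraph and the family may depend on earlier answers. Each answer takes polynomial time and fits in the same space, apart from the cost of the test.
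\end{lemma}

The case of queries to $G$ itself is the sparsification lemma of~\cite{CKMM24}. Like theirs, our proof uses the sampling scheme of~\cite{FHHP19} and its streaming implementation~\cite{AGM12b}.

\subsection{Sparsification primer}

We quote three results. The first two are linear sketches of an $N$-vertex graph. They succeed with probability $1-1/\poly(N)$ and are decoded in polynomial time within the stated space.

\begin{theorem}[Connectivity witness~\cite{AGM12a}]\label{th:wit}
From a sketch of $\otil(kN)$ bits one obtains a subgraph with $O(kN)$ edges that contains every edge of every cut of size less than $k$.
\end{theorem}

\begin{theorem}[\cite{KMM20}]\label{th:cut}
From a sketch of $\otil(N)$ bits one obtains a weighted graph with $\otil(N)$ edges that preserves every cut within a factor $1\pm\frac12$.
\end{theorem}

\begin{theorem}[Cut counting~\cite{FHHP19}]\label{th:count}
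Let $J$ have $n$ vertices and let $k,\alpha\ge1$. The cuts of $J$ of size at most $\alpha k$ have at most $n^{2\alpha}$ distinct intersections with $\{e\in E(J):\lambda_e(J)\ge k\}$.
\end{theorem}

\subsection{Sampling algorithm for dynamic streams}

Before the stream, draw independent $\theta$-random sets $W_1,\dots,W_R$, where $R=\lceil2L/\theta^2\rceil$, and put $W_0=V$. Let $G^+$ be the disjoint union of the graphs $G[W_t]$. A pair $e$ has one \emph{copy} in $G^+$ for each $t$ with $e\subseteq W_t$, and we apply an update of $e$ to all its copies. By a Chernoff bound, with high probability $G^+$ has $N=O(n+R\theta n)=\otil(n/p)$ vertices. We abort otherwise.

\begin{claim}\label{cl:copy}
With high probability, every pair $e$ has a copy whose connectivity in $G^+$ is at most $1+\lambda_e^*$.
\end{claim}
\begin{proof}
Fix $t\ge1$ and condition on $e\subseteq W_t$, an event of probability $\theta^2$. Every edge of $G[W_t]$ other than $e$ touches $W_t\setminus e$. Hence $\lambda_e(G[W_t])\le1+\lambda_e(G_{W_t\setminus e})$. The set $W_t\setminus e$ is distributed as $X\setminus e$ for a $\theta$-random $X$, so the right side is at most $1+\lambda_e^*$ with probability at least $1/2$. All $R$ trials fail with probability at most $(1-\theta^2/2)^R\le\exp(-L)$.
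\end{proof}

We apply Theorem~\ref{th:cut} once to $G^+$, and use the result to estimate connectivities. For a pair $e$, let $e^+$ be the copy with the smallest estimate, breaking ties by index, and let $\tilde\lambda_e$ be that estimate. Put $K=\lceil C\delta^{-2}\log^3n\rceil$. Let $j_e$ be the largest integer with $2^{j_e}\le\max\{1,\tilde\lambda_e/K\}$, so that $0\le j_e\le\log n$. With high probability, for all $e$,
\begin{equation}\label{eq:rates}
\tilde\lambda_e\le\tfrac32(1+\lambda_e^*)\qquad\text{and}\qquad\lambda_{e^+}(G^+)\le2\tilde\lambda_e<4K\,2^{j_e}.
\end{equation}
We condition on the sets $W_t$ and on the estimates, and assume that~\eqref{eq:rates} holds.

Each of the $Q$ queries has its own independent structure. For $0\le j\le\log n$, it keeps each pair of $G^+$ independently with probability $2^{-j}$, and applies Theorem~\ref{th:wit} with $k=8K$ to the resulting graph $G_j^+$. The answer to a query to $J$ contains an edge $e$ of $J$, with weight $2^{j_e}$, exactly when $e^+$ lies in the witness for $G^+_{j_e}$.

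The total size is $\otil(QKN)$ bits. To decode, we scan the edges of the witnesses and compute $e^+$ and $j_e$ by maximum flows in the sparsifier of $G^+$.

The subsampling coins are read only while linear sketches are updated. As in~\cite{Ind06,CKMM24}, the updates may be reordered so that each coin is read once. Nisan's generator~\cite{Nis92} then replaces the coins at a logarithmic cost in space, and changes the distribution of the stored sketch by $1/\poly(n)$ in total variation. We therefore analyse truly random coins.

\subsection{Cut counting and proving the sparsification lemma}

\begin{proof}[Proof of Lemma~\ref{lem:spars}]
Condition on everything that precedes a query. This fixes $J$ and $\mathcal A$, and leaves the coins of the query unexposed.

By~\eqref{eq:rates}, a minimum cut separating the ends of $e^+$ keeps fewer than $4K$ edges of $G^+_{j_e}$ in expectation. With high probability it keeps fewer than $8K$, for every $e$. In that case $e^+$ is in the witness if and only if it is in $G^+_{j_e}$. So, outside an event of probability $1/\poly(n)$, the answer equals the ideal sample, in which each edge $e$ of $J$ independently gets weight $w_e=2^{j_e}$ with probability $2^{-j_e}$ and weight $0$ otherwise.

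For an edge $e$ of $J$ we have $\lambda_e(J)\ge\max\{1,\lambda_e^*\}$. Thus~\eqref{eq:rates} gives
\[
2^{j_e}\le\max\{1,\,3\lambda_e(J)/K\}.
\]
Fix $F\subseteq E(J)$. We show that, with high probability, the weight of the edges of $F$ that cross $S$ differs from their number by at most $\delta\,\partial S$, for every $S$. Taking $F=E(J)$ gives~\eqref{eq:glob}, and taking $F=\bigcup_{A\in\mathcal A}E(J[A])$ gives~\eqref{eq:loc}.

Put $\delta'=\delta/(1+\log n)$ and $F_i=\{e\in F:2^i\le\lambda_e(J)<2^{i+1}\}$ for $0\le i\le\log n$. For $e\in F_i$, both $|w_e-1|$ and the variance of $w_e$ are at most $6\cdot2^i/K$. A cut that meets $F_i$ satisfies $2^{i+h-1}\le\partial S<2^{i+h}$ for some integer $h\ge1$. By Theorem~\ref{th:count}, the cuts in this range have at most $n^{2^{h+1}}$ distinct intersections with $F_i$. Each intersection $X$ has fewer than $2^{i+h}$ edges, so Bernstein's inequality gives
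\[
\Pr\Big[\Big|\sum_{e\in X}(w_e-1)\Big|>\delta'2^{i+h-1}\Big]\le2\exp\big(-\delta'^2K2^h/56\big).
\]
For large $C$, a union bound over $X$, $h$ and $i$ succeeds. Each $F_i$ then contributes an error of at most $\delta'\,\partial S$, and we sum over $i$.
\end{proof}

\section{Trimming clusters in sparsifiers}\label{sec:trim}

Throughout this section, cuts are taken in a graph $J$ that we access only by queries. Let $\tau=\lceil2\log n\rceil+1$.

\begin{lemma}[Trimming lemma]\label{lem:trim}
Let $\delta>0$ satisfy $\eta:=21\delta\tau<1$. Let $\mathcal P$ be a family of disjoint sets, and let $\nu$ be a measure on their union. Using $\tau$ $\delta$-queries and minimum cut computations on the answers, one finds for every $U\in\mathcal P$ a possibly empty core $A\subseteq U$ such that
\begin{align}
\partial A+\nu(U\setminus A)&\le\partial U,\label{eq:cheap}\\
2\,\partial_AS&\ge(1-\eta)\,\partial S-\nu(S)\qquad\text{for all }S\subseteq A.\label{eq:fair}
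\end{align}
\end{lemma}

\subsection{The trimming procedure}

We describe the procedure for one set $U$. All sets of $\mathcal P$ are processed in parallel and share one query per round.

For $A\subseteq U$ put $\Psi(A)=\partial A+\nu(U\setminus A)$. The \emph{gain} from removing $S\subseteq A$ is
\[
g_A(S)=\Psi(A)-\Psi(A\setminus S)=\partial S-2\,\partial_AS-\nu(S).
\]
Start with $A_1=U$. In round $t=1,\dots,\tau$, put $\eta_t=18\delta t$ and query a sparsifier $H$ for $A_t$. Choose $S_t\subseteq A_t$ to maximize
\[
f_t(S)=(1-\eta_t)\,\partial^HS-2\,\partial^H_{A_t}S-\nu(S),
\]
and set $A_{t+1}=A_t\setminus S_t$. The core is $A=A_{\tau+1}$.

Since $f_t(S)=(1-\eta_t)\bnd^H_{A_t}(S)-(1+\eta_t)\partial^H_{A_t}S-\nu(S)$, the set $S_t$ is the source side of a minimum cut. The network is $H[A_t]$ scaled by $1+\eta_t$. Each vertex $v$ is joined to the source with capacity $(1-\eta_t)\bnd^H_{A_t}(\{v\})$ and to the sink with capacity $\nu(v)$. Shortest augmenting paths solve this in polynomial time and linear space.

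\subsection{Proving the trimming lemma}

\begin{proof}[Proof of Lemma~\ref{lem:trim}]
By~\eqref{eq:glob} and~\eqref{eq:loc},
\begin{equation}\label{eq:err}
\big|f_t(S)-\big(g_{A_t}(S)-\eta_t\,\partial S\big)\big|\le3\delta\,\partial S\qquad\text{for all }S\subseteq A_t.
\end{equation}
Comparing $S_t$ with the empty set gives
\begin{equation}\label{eq:gainlow}
g_{A_t}(S_t)\ge(\eta_t-3\delta)\,\partial S_t\ge0.
\end{equation}
So $\Psi$ never increases, which proves~\eqref{eq:cheap}.

Now let $S\subseteq A_{t+1}$. By the definition of the gain, $g_{A_{t+1}}(S)=g_{A_t}(S_t\cup S)-g_{A_t}(S_t)$. We use $f_t(S_t\cup S)\le f_t(S_t)$, then~\eqref{eq:err}, and then $\partial(S_t\cup S)\le\partial S_t+\partial S$, to get
\begin{equation}\label{eq:gainup}
g_{A_{t+1}}(S)\le(\eta_t+3\delta)\,\partial(S_t\cup S)-(\eta_t-3\delta)\,\partial S_t\le(\eta_t+3\delta)\,\partial S+6\delta\,\partial S_t.
\end{equation}
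For $t<\tau$, apply~\eqref{eq:gainup} to $S=S_{t+1}$ and combine it with~\eqref{eq:gainlow} for round $t+1$. As $\eta_{t+1}-\eta_t=18\delta$, this yields $12\delta\,\partial S_{t+1}\le6\delta\,\partial S_t$.

The integers $\partial S_t$ thus start below $n^2$ and at least halve in each round. Hence $\partial S_\tau=0$. For $t=\tau$, inequality~\eqref{eq:gainup} now gives $g_A(S)\le\eta\,\partial S$ for all $S\subseteq A$, which is~\eqref{eq:fair}.
\end{proof}

\section{Space efficient partitioning}\label{sec:alg}

Theorems~\ref{th:ed}, \ref{th:red} and~\ref{th:slack} all rest on the following lemma. Cuts in its statement and proof are taken in $J$.

\begin{lemma}[Unified algorithm]\label{lem:main}
Suppose we have a $\Gamma$-routine, a set $W_0\subseteq V$ and an admissible measure $\mu_0$ on $W_0$. With $O(\log^2n)$ $\delta$-queries to $J$, for $\delta=\Theta(1/(\Gamma\log n))$, one computes with high probability a partition $\mathcal A$ of $W_0$ such that:
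\begin{enumerate}
\item $\sum_{A\in\mathcal A}\partial A\le40\,\Gamma\mu_0(W_0)+3\,\partial W_0$;
\item every cut of every $A\in\mathcal A$ has a side $S$ with $\partial_AS\ge\frac18\mu_0(S)+\frac{1}{2^{11}\Gamma}\,\partial S$.
\end{enumerate}
Besides the queries, the algorithm makes $O(\log n)$ calls to the routine and polynomially many minimum cut computations, all on subgraphs of the answers.
\end{lemma}

Since $\mu_0$ is positive, the second property also makes each $J[A]$ connected. We prove the lemma in Section~\ref{sec:off} and then combine it with the sketch of Section~\ref{sec:spars}.

\subsection{Offline analysis}\label{sec:off}

Put $b=1/(16\Gamma)$, $\beta=1/(512\Gamma)$ and $\delta=\beta/(44\tau)$. The parameter $\eta$ of Lemma~\ref{lem:trim} then satisfies $\eta+\delta\le\beta/2$. Starting with $W=W_0$, repeat the following phase until $W$ is empty.
\begin{enumerate}
\item Query a sparsifier $H$ of $J$. For $v\in W$ put $\mu(v)=\mu_0(v)+b\cdot\bnd_W^H(\{v\})$.
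\item Run the routine on $(H[W],\mu)$ to obtain a partition $\mathcal P$.
\item For $v\in U\in\mathcal P$ put $h(v)=\bnd^H_U(\{v\})$ and $\nu(v)=\frac12\mu(v)+(1-\beta)h(v)$.
\item Apply Lemma~\ref{lem:trim} to $(\mathcal P,\nu)$ and add the nonempty cores $A_U$ to $\mathcal A$.
\item Continue with $W'=\bigcup_{U\in\mathcal P}(U\setminus A_U)$ in place of $W$.
\end{enumerate}
Adding boundary edges to the measure follows~\cite{GRST21}. Of the sparsifier $H$ in step~1 we use only~\eqref{eq:glob}. That guarantee covers all sets, including those computed from $H$.

\begin{claim}[Cores are expanders]\label{cl:exp}
Let $A=A_U$, and let $S\subseteq A$ satisfy $\mu(S)\le\mu(A\setminus S)$. Then $\partial_AS\ge\frac18\mu_0(S)+\frac\beta4\partial S$.
\end{claim}
\begin{proof}
We have $\mu(S)\le\mu(U\setminus S)$, so the routine guarantees $\partial^H_US\ge\mu(S)$. Therefore $\mu(S)+h(S)\le\partial^HS\le(1+\delta)\partial S$, and
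\[
\nu(S)=(1-\beta)\big(\mu(S)+h(S)\big)-\big(\tfrac12-\beta\big)\mu(S)\le(1-\beta+\delta)\,\partial S-\tfrac14\mu(S).
\]
Substituting in~\eqref{eq:fair} gives $2\partial_AS\ge(\beta-\delta-\eta)\partial S+\frac14\mu(S)\ge\frac\beta2\partial S+\frac14\mu_0(S)$.
\end{proof}

We measure progress by the potential $\Phi(W)=\mu_0(W)+b\,\partial W$.

\begin{claim}[The potential halves]\label{cl:half}
In every phase, $\sum_{U\in\mathcal P}\partial A_U\le20\,\Gamma\,\Phi(W)$ and $\Phi(W')\le\frac12\Phi(W)$.
\end{claim}
\begin{proof}
Note that $\mu(W)=\mu_0(W)+b\,\partial^HW\le(1+\delta)\Phi(W)$. Let $c\le\Gamma\mu(W)$ be the weight of $H$ between different parts of $\mathcal P$. Since $h(U)=\partial^HU$,
\begin{equation}\label{eq:h}
\sum_{U\in\mathcal P}h(U)=\partial^HW+2c\le\big(1/b+2\Gamma\big)\mu(W)=18\,\Gamma\mu(W).
\end{equation}
By~\eqref{eq:cheap} and~\eqref{eq:glob}, $\partial A_U\le\partial U\le h(U)/(1-\delta)$. Summing over $U$ proves the first assertion, because $18\frac{1+\delta}{1-\delta}\le20$.

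For the second, write $A=A_U$. Again by~\eqref{eq:cheap} and~\eqref{eq:glob},
\[
\partial^HA+\nu(U\setminus A)\le\frac{1+\delta}{1-\delta}\,h(U)\le(1+\beta)h(U).
\]
As $\partial^HA=\partial^H_UA+h(A)$, the left side is at least $\partial_U^HA+\frac12\mu(U\setminus A)+(1-\beta)h(U)$. Hence $\partial_U^HA+\frac12\mu(U\setminus A)\le2\beta h(U)$. Put $x=\sum_U\partial^H_UA_U$. Summing over $U$ and using~\eqref{eq:h} gives
\[
x+\tfrac12\mu(W')\le36\,\beta\,\Gamma\mu(W)=\tfrac9{128}\mu(W).
\]
An edge that leaves $W'$ either leaves $W$, or joins two parts of $\mathcal P$, or enters the core of its own part. So $\partial^HW'\le\bnd^H_W(W')+c+x$, and
\[
(1-\delta)\Phi(W')\le\mu_0(W')+b\,\partial^HW'\le\mu(W')+bx+bc\le\big(\tfrac9{64}+\tfrac1{16}\big)\mu(W).
\]
Together with $\mu(W)\le(1+\delta)\Phi(W)$, this proves the claim.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:main}]
By admissibility, $\Phi(W_0)\le\poly(n)$, and $\Phi(W)\ge1/\poly(n)$ for nonempty $W$. So there are $O(\log n)$ phases, each with $\tau+1$ queries. Summing Claim~\ref{cl:half} over the phases gives $\sum_A\partial A\le40\,\Gamma\,\Phi(W_0)$, which implies the first property. The second is Claim~\ref{cl:exp}.
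\end{proof}

\subsection{Dynamic stream implementation}

In each algorithm below we also store the degrees of $G$, using $n$ counters. If $\phi\le n^{-2}$, the connected components of $G$ are $\phi$-expanders, and any sparsifier reveals them. We then output the components, followed by singletons at all later levels. So we may assume $\phi>n^{-2}$, which makes the measures below admissible.

\begin{proof}[Proof of Theorem~\ref{th:ed}]
Keep the sketch of Lemma~\ref{lem:spars} with $p=1$, $Q=O(\log^2n)$ and $\delta$ as in Lemma~\ref{lem:main}. It has $\otil(\Gamma^2n)=\otil(n)$ bits.

Apply Lemma~\ref{lem:main} with $J=G$, with $W_0$ the non-isolated vertices, and with $\mu_0=8\phi\deg_G$. Isolated vertices become singletons. As $\partial W_0=0$, at most $20\,\Gamma\mu_0(W_0)=320\,\Gamma\phi|E|$ edges are cut.

Let $b'=2^{-11}/\Gamma$. Each cut of a cluster $A$ has a side $S$ with $\partial_AS\ge\phi\big(\vol(S)+\frac{b'}\phi\partial S\big)$. The term in brackets is at least the volume of $S$ in $G[A]$ after adding $b'/\phi$ self-loops per boundary edge. So the decomposition is $b'$-boundary-linked.
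\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:red}]
Put $\rho=\epsilon/16$ and $p=\rho^{\ell-1}$. If $p<1/n$, the adjacency matrix fits in the space bound. We then store it and run the decoder of Theorem~\ref{th:ed} on each $G_i$ with exact answers. Otherwise $2^{\ell-1}\le n$, and we keep the sketch of Lemma~\ref{lem:spars} with this $p$ and $Q=O(\ell\log^2n)$. It has $\otil(n/p)$ bits.

\paragraph{Choosing the singletons.} After the stream, put $Z_0=V$ and $Z_\ell=\emptyset$. For $1\le i<\ell$, let $Z_i$ be a $\rho$-random subset of $Z_{i-1}$, conditioned on
\[
\vol_G(Z_i)\le2\rho\vol_G(Z_{i-1}).
\]
By Markov's inequality the condition has probability at least $1/2$, so rejection sampling finds $Z_i$ in $O(\log n)$ attempts with high probability. Without the conditioning, $Z_{\ell-1}$ would be $p$-random. The conditioning multiplies the probability of any event by at most $2^{\ell-1}\le n$. By Lemma~\ref{lem:thick}, with high probability every subgraph of $G$ containing $G_{Z_{\ell-1}}$ is $p$-thick.

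\paragraph{Computing level $i$.} The vertices of $Z_i$ will be singletons in $\mathcal U_i$. Since the sets are nested, $G_i$ contains $G_{Z_{i-1}}$. This has two consequences. First, $G_i$ is $p$-thick, and the earlier partitions give a membership test for it, so we may query it. Second, $\vol_G(Z_{i-1})\le2|E_i|$, and hence $\vol_G(Z_i)\le4\rho|E_i|$.

Query a sparsifier $H$ of $G_i$ and put $\mu_0=16\phi\deg_H$. Then $8\phi\deg_{G_i}\le\mu_0\le20\phi\deg_{G_i}$. Let $W_0$ consist of the vertices outside $Z_i$ with $\mu_0>0$, so that $\partial W_0\le\vol_G(Z_i)$ in $G_i$. Apply Lemma~\ref{lem:main} with $J=G_i$, and make every vertex outside $W_0$ a singleton.

By the second property in the lemma, all clusters induce $\phi$-expanders in $G_i$. By the first,
\[
|E_{i+1}|\le\tfrac12\big(\vol_G(Z_i)+40\,\Gamma\cdot40\,\phi|E_i|+3\vol_G(Z_i)\big)\le(8\rho+800\,\Gamma\phi)|E_i|\le\epsilon|E_i|.\qedhere
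\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:slack}]
Let $m=|E|$ and $\rho=\epsilon/16$. If $\phi m\le1$, the connected components are $\phi$-expanders and we finish as above. So assume $m>1/\phi\ge2^{20}/\epsilon^2$.

We first show that a $\rho$-random set $Z$ satisfies
\begin{equation}\label{eq:Z}
\rho m/4\le\vol_G(Z)\le8\rho m
\end{equation}
with probability at least $1/2$. By Markov's inequality, the upper bound fails with probability at most $1/4$. At most $64/\rho$ vertices have degree above $\rho m/32$, and they span at most $2^{11}/\rho^2\le m/2$ edges. So the other vertices have volume at least $m/2$. Their contribution to $\vol_G(Z)$ has mean $y\ge\rho m/2$ and variance at most $y\rho m/32$. By Chebyshev's inequality, it is below $y/2$ with probability at most $1/4$.

Before the stream, draw $O(\log n)$ candidates for $Z$. For each, keep the sketch of Theorem~\ref{th:ed} for $G_Z$ and for the graph $G'$ of the remaining edges. Also sketch $G$ itself, for the case $\phi m\le1$. Afterwards, pick a candidate that satisfies~\eqref{eq:Z}. We use Lemma~\ref{lem:main} twice with $\mu_0=8\phi\deg_G$, always leaving isolated vertices of $G$ as singletons.

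At level one, make $Z$ singletons and decompose the other vertices in $J=G'$. This cuts a set $X$ of at most $320\,\Gamma\phi m$ edges of $G'$. Thus $E_2=E(G_Z)\cup X$ and $\rho m/8\le|E_2|\le8\rho m+|X|\le\epsilon m$.

At level two, decompose $J=G_Z$. Its clusters expand with respect to the degrees of $G$, so they remain $\phi$-expanders when the edges of $X$ are added. Finally, $|E_3|\le|X|+320\,\Gamma\phi m\le\epsilon\rho m/8\le\epsilon|E_2|$.
\end{proof}

\section{Lower bound for multi-level expander decomposition}\label{sec:lb}

We now prove Theorem~\ref{th:lb}. Section~\ref{sec:hard} describes the input. Section~\ref{sec:reduce} shows that every valid RED reveals information about Alice's edges, and Section~\ref{sec:comm} bounds the communication that this requires.

\subsection{Hard distribution}\label{sec:hard}

Put $r=\ell-1$, $K=400\cdot3^r$ and $\kappa=2^{r+2}$. Let $N$ and $d$ be the largest powers of two with $N\le n/\kappa$ and $d\le\epsilon^{-r}/(K\kappa)$. Let $q$ be the smallest power of two with $q\ge K/\phi$. Define
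\[
s=q^r,\qquad g=N/s,\qquad a=\lceil K\kappa\epsilon d\rceil,\qquad m=\kappa Nd,\qquad M_j=Nd/q^{j-1}\quad(1\le j\le r+1).
\]

\begin{claim}\label{cl:par}
If $C_\ell$ is large enough, then:
\begin{enumerate}
\item $\epsilon^im\le M_i/K$ for $1\le i\le r+1$, and also $\epsilon^rm\le N/K$ and $\epsilon m\le aN/K$;
\item $M_j/\phi\le M_i/K$ whenever $i<j$;
\item $q^{r-1}\le d\le s$ and $d/q\le a\le\min\{d,g\}$.
\end{enumerate}
\end{claim}
\begin{proof}
We have $\epsilon q\ge1$ and $q\le2K/\phi$. So for $1\le i\le r+1$,
\begin{equation}\label{eq:par}
\epsilon^iq^{i-1}\le\epsilon^{r+1}q^r\le(2K)^r/C_\ell\le1/(2K\kappa).
\end{equation}
This gives the first inequality of item~1. The other two follow from the definitions of $d$ and $a$. Item~2 holds because $q\phi\ge K$.

For item~3, inequality~\eqref{eq:par} with $i=r$ gives $q^{r-1}\le\epsilon^{-r}/(2K\kappa)\le d$. With $i=1$ it gives $K\kappa\epsilon\le1$, so $a\le d$. Next, $d\le\epsilon^{-r}\le s$ and $d/q\le\epsilon d\le a$. Finally, the hypothesis $n\phi^r\ge C_\ell\,\epsilon^{1-r}$ yields
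\[
g\ge\frac{n\phi^r}{2\kappa(2K)^r}\ge2\epsilon^{1-r}\ge a.\qedhere
\]
\end{proof}

\begin{definition}[Alice's edges]
Take disjoint sets $L$ and $R$ of $N$ vertices, each divided into $g$ blocks of size $s$. Divide every block of $R$ into $d$ groups of size $s/d$. Each vertex in the $t$-th block of $L$ picks one neighbour in each group of the $t$-th block of $R$, uniformly and independently.
\end{definition}

Bob holds an index $k\in[s]$. Let $P$ consist of the $k$-th vertex of every block of $L$, and let $F$ be the set of Alice's edges at $P$. Then $|P|=g$ and $|F|=gd=M_{r+1}$.

\begin{definition}[Bob's edges]
Put $X_0=P$ and $X_{2^r}=R$. Let $T$, and $X_x$ for the other integers $0<x<2^{r+1}$, be new sets of $N$ vertices. For $1\le j\le r$ and every multiple $x$ of $2^j$ with $0\le x<2^{r+1}$, Bob joins $X_x$ to $X_{x+2^{j-1}}$ by a biregular bipartite graph with $M_j$ edges. We call it a \emph{link of rank $j$}.

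There is one exception. Between $X_0$ and $X_1$ he places a biregular \emph{light link}, which has only $aN$ edges and no rank. He also adds a link of rank~$1$ between $X_1$ and $T$.
\end{definition}

These simple graphs exist. Each joins a set of size $N$ to a set of size $N'\in\{N,g\}$, where $N'$ divides $N$. By Claim~\ref{cl:par}, the degree $D$ required on the first side is an integer with $1\le D\le N'$. So we may join $u\in\mathbb Z_N$ to $u+1,\dots,u+D$ modulo $N'$.

The resulting graph $G$ uses at most $\kappa N\le n$ vertices, and we leave the rest isolated. It has at most $m$ edges. We regard $F$ as a link of rank $r+1$ with ends $P$ and $R$. The construction has two key properties.
\begin{enumerate}
\item[(T1)] Every link $\Lambda$ is the entire edge set of a cut $S_\Lambda$ of $G$. Indeed, the links arrange the sets $X_x$ in a binomial tree, and $T$ and $L\setminus P$ are attached as leaves.
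\item[(T2)] If $X$ is an end of a link of rank $j$ and $i<j$, then $X$ is an end of a link of rank $i$, unless $X=P$ and $i=1$. Indeed, the index of $X$ is a multiple of $2^{j-1}$, hence of $2^i$.
\end{enumerate}

\subsection{Reduction to a communication problem}\label{sec:reduce}

Call $Y\subseteq R$ a \emph{good guess} for $k$ if $|Y|\le N/100$ and at least half of the edges of $F$ end in $Y$.

\begin{lemma}\label{lem:guess}
From $k$ and any $\ell$-level $(\epsilon,\phi)$-RED of $G$, Bob can compute a good guess without seeing Alice's edges.
\end{lemma}
\begin{proof}
Let $\mathcal U_1,\dots,\mathcal U_{r+1}$ be the RED, so that $|E_{i+1}|\le\epsilon^im$. Fix a link $\Lambda$ of rank $j\ge2$ and a level $i<j$.

The cut $S_\Lambda$ splits each $U\in\mathcal U_i$ into two parts, one of which may be empty. Compare their volumes in $G_i[U]$, counting only Bob's edges, and call the smaller part the \emph{minority}. Ties are broken by a fixed rule. Let $B_i(\Lambda)$ be the union of the minorities. Bob can compute this set. If an edge lies inside a cluster of $\mathcal U_i$, then exactly one of its endpoints is in $B_i(\Lambda)$ when it belongs to $\Lambda$, and otherwise both or neither are.

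By expansion and (T1), the volume of a minority, counted in this way, is at most $1/\phi$ times the number of edges of $\Lambda$ in $G_i[U]$. Every edge of $G_i$ not inside a cluster is in $E_{i+1}$. So by Claim~\ref{cl:par}, the number of Bob's edges in $E_i$ that touch $B_i(\Lambda)$ is at most
\begin{equation}\label{eq:minor}
M_j/\phi+2\epsilon^im\le3M_i/K.
\end{equation}

For $i\le r$, let $\eta_i$ be the largest fraction of its edges that a link of rank $i$ has outside $E_i$. Thus $\eta_1=0$. Put $\xi_i=\eta_i+4/K$.

\begin{claim}\label{cl:dens}
If $X$ is an end of $\Lambda$, then $|B_i(\Lambda)\cap X|\le\xi_i|X|$.
\end{claim}
\begin{proof}
Write $B=B_i(\Lambda)$. Suppose first that $(X,i)\ne(P,1)$, and take the link of rank $i$ at $X$ given by (T2). By biregularity, $M_i|B\cap X|/|X|$ of its edges touch $B\cap X$. At most $\eta_iM_i$ of them are outside $E_i$, and at most $3M_i/K$ are inside, by~\eqref{eq:minor}. So $|B\cap X|\le(\eta_i+3/K)|X|$.

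Now let $X=P$ and $i=1$. The same count for the link between $X_1$ and $T$ gives $|B\cap X_1|\le3N/K$. An edge of the light link does not belong to $\Lambda$. If it touches $B\cap P$, it therefore lies in $E_2$ or has its other endpoint in $B\cap X_1$. Hence
\[
aN\,\frac{|B\cap P|}{|P|}\le\epsilon m+\frac{3aN}K\le\frac{4aN}K.\qedhere
\]
\end{proof}

Let $2\le j\le r$. If an edge of a link $\Lambda$ of rank $j$ is not in $E_j$, it lies inside a cluster at some level $i<j$, and so it has an endpoint in $B_i(\Lambda)$. Claim~\ref{cl:dens} and biregularity give $\eta_j\le2\sum_{i<j}\xi_i$. By induction, $\xi_j\le4\cdot3^{j-1}/K$, and so
\[
\sum_{i\le r}\xi_i\le2\cdot3^r/K=1/200.
\]

Bob outputs the set $Y$ of vertices of $R$ that lie in $B_i(F)$ for some $i\le r$ or are not singletons in $\mathcal U_{r+1}$. Clusters are connected, so a vertex of the second kind has an edge in $E_{r+1}$. Therefore
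\[
|Y|\le N/200+2\epsilon^rm\le N/200+2N/K\le N/100.
\]

Consider an edge of $F$ whose endpoint in $R$ is not in $Y$. If the edge lies inside a cluster at some level $i\le r$, then its endpoint in $P$ is in $B_i(F)$. Every vertex of $P$ has $d$ edges in $F$, so by Claim~\ref{cl:dens} there are at most $|F|/200$ such edges. Otherwise the edge is in $E_{r+1}$, and its endpoint in $R$ is a singleton of $\mathcal U_{r+1}$. It then lies in $E_{r+2}$, and $|E_{r+2}|\le\epsilon^{r+1}m\le|F|/K$. So more than half of $F$ ends in $Y$.
\end{proof}

\subsection{Hardness of the communication problem}\label{sec:comm}

\begin{lemma}\label{lem:comm}
Suppose Alice sends one message $\Pi$ that does not depend on $k$, and that for every $k$ Bob outputs a good guess with probability at least $2/3$. Then $\Pi$ has entropy at least $Nd/3$, even if the players share randomness.
\end{lemma}
\begin{proof}
Let $\omega$ be the shared randomness, which we take to include Bob's coins. Let $\sigma_k$ list the $gd$ choices made by the $k$-th vertices of the blocks of $L$. The variables $\sigma_1,\dots,\sigma_s,\omega$ are independent.

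Fix $Y\subseteq R$ with $|Y|\le N/100$. The number of choices in $\sigma_k$ that fall in $Y$ is a sum of independent indicators, with mean $|Y|d/s\le gd/100$. By a Chernoff bound, it reaches $gd/2$ with probability at most $(\mathrm e/50)^{gd/2}\le2^{-2gd}$.

Bob's guess is a function of $(k,\Pi,\omega)$. It would thus be good with probability at most $2^{-2gd}$ if $\sigma_k$ were resampled independently of $(\Pi,\omega)$. Under the true joint distribution it is good with probability at least $2/3$. The data processing inequality for relative entropy gives
\[
I(\sigma_k;\Pi\mid\omega)=I(\sigma_k;\Pi,\omega)\ge\tfrac23\cdot2gd-1\ge gd/3.
\]
By independence of the $\sigma_k$, the entropy of $\Pi$ is at least $\sum_kI(\sigma_k;\Pi\mid\omega)\ge sgd/3=Nd/3$.
\end{proof}

\subsection{Proving the lower bound}

\begin{proof}[Proof of Theorem~\ref{th:lb}]
Alice runs the streaming algorithm on her edges and sends its memory state. Bob inserts his edges, obtains a valid RED with probability at least $2/3$, and applies Lemma~\ref{lem:guess}. By Lemma~\ref{lem:comm}, the state has
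\[
\Omega(Nd)=\Omega\Big(\frac n{K\kappa^2\epsilon^r}\Big)=\Omega_\ell\Big(\frac n{\epsilon^{\ell-1}}\Big)
\]
bits.
\end{proof}

\appendix
\section{Technical facts: the offline routines}\label{app}

\paragraph{First row of Table~\ref{tab}.} While some part $U$ has a cut with $\partial_U^HS<\min\{\mu(S),\mu(U\setminus S)\}$, find one by exhaustive search and split $U$ along it. Charge the cut to the side of smaller measure, at most $\mu(v)$ to each vertex $v$. The measure of the part containing $v$ at least halves with each charge. By admissibility, $v$ is charged $O(\log n)$ times, so $\Gamma=O(\log n)$.

\paragraph{Second and third rows.} We use the following known results. Consider a graph on $\Theta(n)$ vertices with positive integer weights at most $\poly(n)$, and a parameter $\psi\in(0,1)$. One can partition it into $\psi$-expanders while cutting at most a $\Gamma_0\psi$ fraction of the total weight, where:
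\begin{itemize}
\item $\Gamma_0=O(\log n\log\log n)$ in polynomial time, by~\cite[Theorem~1.4]{Ana26} and the weighted extension stated there. That theorem produces flow expanders, which are in particular expanders in our sense.
\item $\Gamma_0=O(\log^3n)$ with high probability in near-linear time, and hence near-linear space, by~\cite{LNPS23}. This weighted form is also the one used in~\cite[Appendix~A.1]{CKMM24}.
\end{itemize}

Given $(H,\mu)$ on $W$, first add $n$ isolated vertices of measure $\mu(W)/n$ each. Then attach to every vertex $v$ a new leaf, by an edge of weight $\lceil M\mu(v)\rceil$. By admissibility we can choose $M\le\poly(n)$ so large that the total weight is at most $3M\mu(W)$ and every leaf edge weighs more than $3\Gamma_0\mu(W)$.

Decompose this graph with $\psi=1/M$. The weight cut is at most $3\Gamma_0\mu(W)$, so every leaf stays with its vertex. Restrict the partition to $W$, and let $S$ be a subset of a part $U$. Together with their leaves, $S$ and $U\setminus S$ have volumes at least $M\mu(S)$ and $M\mu(U\setminus S)$. Expansion gives $\partial_U^HS\ge\min\{\mu(S),\mu(U\setminus S)\}$. This is a $\Gamma$-routine with $\Gamma=\lceil3\Gamma_0\rceil$.

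\end{document}
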